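\documentclass[12pt,a4paper,leqno]{article}

\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\Ls}{\mathscr{L}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\PCob}{{\underline\Omega}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Chern classes in precobordism theories\\ via the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Annala's theorem that precobordism theories over a Noetherian ring of finite Krull dimension admit Chern classes and satisfy the projective bundle formula. A single double point relation shows that twisting a vector bundle by a line bundle $\Ls$ changes its Euler class by a multiple of $e(\Ls)$, and we apply this to the diagonal of a projective bundle. The proof needs no formal group law, no cobordism with bundles, no theory of derived blow ups, and no prior knowledge of trivial projective bundles. The formal group law for arbitrary line bundles follows as a corollary.
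\end{abstract}

\tableofcontents

\section{Introduction}

The \emph{precobordism theories} of Annala and Yokura \cite{AY} extend the double point cobordism of Levine and Pandharipande \cite{LP} to quasi-projective derived schemes over a Noetherian base ring. They are easy to define, but hard to compute with: they are not homotopy invariant in general, and one has no localization sequence with which to reduce a statement about vector bundles to the trivial case. Annala showed in \cite{An1} that these theories nevertheless have Chern classes and satisfy the projective bundle formula.

The aim of this paper is to prove that result directly from the defining relations, using only projective bundles and vanishing loci of sections.

\subsection*{Summary of results}

The theorem in question is the following. We write $e(E)$ for the Euler class of a vector bundle $E$.

\begin{thm*}[Annala]
Let $\Bb^*$ be a precobordism theory over a Noetherian ring $A$ of finite Krull dimension, for instance the universal one $\PCob^*$. Let $E$ be a vector bundle of rank $r \geq 1$ on a quasi-projective derived $A$-scheme $X$.
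\begin{enumerate}
\item There are Chern classes $c_i(E) \in \Bb^i(X)$ which are natural in pullbacks, are nilpotent for $i \geq 1$, and satisfy $c_r(E) = e(E)$, the splitting principle and the Whitney sum formula.
\item Sending $t$ to $e(\Oc(1))$ gives an isomorphism of rings
$$\Bb^*(X)[t] \Big/ \Bigl( \sum_{i=0}^r (-1)^i c_{r-i}(E^\vee) t^i \Bigr) \cong \Bb^*(\Pb(E)).$$
\item For every morphism $X \to Y$ of quasi-projective derived $A$-schemes, the bivariant product gives an isomorphism
$$\Bb^*(\Pb(E)) \otimes_{\Bb^*(X)} \Bb^*(X \to Y) \cong \Bb^*(\Pb(E) \to Y).$$
\end{enumerate}
\end{thm*}

The geometric input is in Section \ref{EulerSect}, where we prove that
\begin{equation}\label{Twist}
e(E \otimes \Ls) \equiv e(E) \pmod{e(\Ls)}
\end{equation}
for every line bundle $\Ls$ (Proposition \ref{TwistProp}). It follows quickly that Euler classes are nilpotent and that pushforward along a projective bundle is surjective.

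Section \ref{PBFSect} shows that $1, t, \ldots, t^{r-1}$ is a basis of $\Bb^*(\Pb(E))$ over $\Bb^*(X)$ (Theorem \ref{PBF}). The main point is that the class of the diagonal of $\Pb(E)$ is the Euler class of $Q \boxtimes \Oc(1)$, where $Q$ is the tautological quotient bundle. By (\ref{Twist}), modulo the class $t$ of the second factor, the diagonal is pulled back from the first factor. So every class on $\Pb(E)$ comes from $X$ modulo $t$. Since $t$ is nilpotent, its powers generate $\Bb^*(\Pb(E))$.

In Section \ref{AppSect} we deduce parts 1 and 2 (Theorem \ref{ChernThm}), part 3 (Theorem \ref{BivariantPBF}), and the formal group law for arbitrary line bundles (Theorem \ref{FGL}). The Conner--Floyd and Riemann--Roch theorems of \cite{An1} are derived there as corollaries of the Chern classes and the formal group law. We do not give new proofs of those deductions.

\subsection*{Related work}

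The proof in \cite{An1} first establishes the formal group law, and then constructs Chern classes by iterated derived blow ups. The projective bundle formula is obtained last, by embedding $\Bb^*(\Pb(E))$ into the precobordism of line bundles, whose structure is one of the main results of \cite{AY}. The later proof in \cite{An2} keeps this basic idea, but postpones Chern classes and defines them by Grothendieck's method \cite{Gr}, as we do. The streamlined account in \cite[Chapters 4 and 5]{An3} establishes the formal group law and the case of trivial bundles first. None of these intermediate results is used here.

Several of our ingredients have precedents. The description of the diagonal as a vanishing locus is the one behind Beilinson's resolution \cite{Be}, and finding generators from a decomposition of the diagonal is the method of Ellingsrud and Str{\o}mme \cite{ES}. The family in Lemma \ref{TwoSections} is the deformation to the normal cone of a divisor, written as a hypersurface. Such degenerations are basic in \cite{LP} and \cite{AY}, and for $E$ of rank one, (\ref{Twist}) can be read off from their formula for tensor products (see Remark \ref{OtherPresentation}). From \cite{An1} we take two ideas: to descend along a map whose pushforward hits $1$, and to use matrices that are triangular modulo nilpotents. Equation (\ref{SplitRelation}) is obtained as in \cite[Lemma 4.1.18]{LM}, with (\ref{Twist}) in place of the formal group law. The simplification comes from the observation that the diagonal only has to be understood modulo $t$, for which (\ref{Twist}) is enough.

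\subsection*{Conventions}

We fix a Noetherian ring $A$ of finite Krull dimension. All derived schemes are quasi-projective over $A$, and all fibre products and vanishing loci are derived. Vector bundles have constant rank, and we usually omit their pullbacks from the notation. Products in cohomology rings are written by juxtaposition, and $\bullet$ is kept for the bivariant product.

\section{Background}

This section fixes notation and collects the standard facts that we need. The two lemmas can be found in essence in \cite{An1}, and we include their short proofs.

\subsection{Projective bundles}

For a vector bundle $E$ of positive rank on $X$, the \emph{projective bundle} $\pi: \Pb(E) \to X$ classifies line subbundles of $E$. It is smooth and projective over $X$, and it carries the tautological exact sequence
\begin{equation}\label{Taut}
0 \to \Oc(-1) \to E \to Q \to 0.
\end{equation}
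We say that $E$ is \emph{filtered by} the line bundles $\Ls_1, \ldots, \Ls_r$ if there are subbundles $0 = E_0 \subset \cdots \subset E_r = E$ with $E_i/E_{i-1} \simeq \Ls_i$. A \emph{tower} is a composition of projective bundles. By repeated use of (\ref{Taut}), any finitely many vector bundles become filtered by line bundles after pulling back along a suitable tower.

\subsection{Derived vanishing loci}

The \emph{vanishing locus} $V(s) \hookrightarrow X$ of a section $s$ of $E$ classifies paths $s \sim 0$ in the space of sections. It is a quasi-smooth closed embedding, and its formation commutes with pullbacks. If $s$ is a section of a line bundle $\Ls$, then $D = V(s)$ is a \emph{virtual Cartier divisor} with $\Oc(D) = \Ls$. The sum of two such divisors is $V(s_1) + V(s_2) = V(s_1 s_2)$.

\begin{lem}\label{Loci}
Let $0 \to E' \to E \to E'' \to 0$ be an exact sequence of vector bundles on $X$.
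\begin{enumerate}
\item Let $s$ be a section of $E$ with image $s''$ in $E''$. Over $V(s'')$, the section $s$ lifts to a section $s'$ of $E'$, and $V(s') \simeq V(s)$ over $X$.
\item The linear embedding $\Pb(E') \hookrightarrow \Pb(E)$ is the vanishing locus of the section of $E''(1)$ given by $\Oc(-1) \to E \to E''$.
\item Let $P = \Pb(E)$, and let $p_1, p_2: P \times_X P \to P$ be the projections. The diagonal $\Delta: P \to P \times_X P$ is the vanishing locus of a section of $p_1^* Q \otimes p_2^* \Oc(1)$.
\end{enumerate}
\end{lem}
\begin{proof}
Over any $X$-scheme, the spaces of sections of $E'$, $E$ and $E''$ form a fibre sequence. Hence a path $s'' \sim 0$ is the same as a lift $s'$ of $s$, and such a lift together with a path $s' \sim 0$ is the same as a path $s \sim 0$. This proves 1.

In the same way, a point of the vanishing locus in 2 is a line subbundle $\Ls \to E$ together with a lift $\Ls \to E'$. A map $\Ls \to E'$ is a subbundle exactly when its composition with $E' \to E$ is one, as can be checked on fibres. This proves 2.

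For 3, regard $p_1$ as the projective bundle of $E$ over $P$, with tautological line bundle $p_2^*\Oc(-1)$. The linear embedding of the subbundle $\Oc(-1) \subset E$ is the diagonal, so we may apply 2 to (\ref{Taut}).
\end{proof}

\subsection{Precobordism theories}\label{PrecobSect}

The \emph{universal precobordism ring} $\PCob^*(X)$ of \cite{AY} is generated by classes $[V \to X]$ of projective quasi-smooth morphisms, graded by virtual codimension. Sums and products are given by disjoint unions and fibre products. The relations are the \emph{double point relations}: if $W \to \Pb^1 \times X$ is projective and quasi-smooth, with fibre $W_0$ over $0$ and with fibre over $\infty$ a sum $D_1 + D_2$ of virtual Cartier divisors on $W$, then
\begin{equation}\label{DP}
[W_0 \to X] = [D_1 \to X] + [D_2 \to X] - [\Pb_{D_1 \times_W D_2}(\Oc(D_1) \oplus \Oc) \to X].
\end{equation}
When $D_2$ is empty, this is the \emph{homotopy fibre relation} $[W_0 \to X] = [W_\infty \to X]$.

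These rings are part of a bivariant theory $\PCob^*$, and a \emph{precobordism theory} is a quotient of $\PCob^*$ by a bivariant ideal. We fix such a theory $\Bb^*$. Until Section \ref{BivSect} we only use its commutative rings $\Bb^*(X)$, the relation (\ref{DP}), and the following formal properties, which already hold on the level of cycles.
\begin{enumerate}
\item Every morphism $f$ has a pullback $f^*$, which is a ring homomorphism. Every projective quasi-smooth $f: V \to X$ has a Gysin pushforward $f_!$, and $f_!(1) = [V \to X]$. Both operations are functorial.
\item \emph{Push-pull formula:} pushforwards commute with pullbacks in Cartesian squares.
\item \emph{Projection formula:} $f_!(f^*(\alpha) \beta) = \alpha f_!(\beta)$.
\end{enumerate}
We regard $\Bb^*(X')$ as a $\Bb^*(X)$-algebra whenever $X'$ is an $X$-scheme.

The \emph{Euler class} $e(E)$ of a vector bundle $E$ on $X$ is the class $[V(0) \to X]$ of the vanishing locus of its zero section. It is natural in pullbacks.

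\begin{lem}\label{EulerBasics}
We have $e(E) = [V(s) \to X]$ for every section $s$ of $E$. In particular, $e(E) = 0$ if $E$ has a nowhere vanishing section. If $0 \to E' \to E \to E'' \to 0$ is exact, then $e(E) = e(E') e(E'')$.
\end{lem}
\begin{proof}
Let $y$ be a section of $\Oc_{\Pb^1}(1)$ cutting out $\infty$. The fibres of $V(ys) \subset \Pb^1 \times X$ over $0$ and $\infty$ are $V(s)$ and $V(0)$, so the first claim is a homotopy fibre relation. For the last claim, let $i: V(s'') \to X$ be as in Lemma \ref{Loci}(1). Then $e(E) = i_!(i^* e(E')) = e(E') e(E'')$ by the projection formula.
\end{proof}

\section{Euler classes in precobordism rings}\label{EulerSect}

In this section we prove the congruence (\ref{Twist}) and draw two consequences from it.

\subsection{Twisting by a line bundle}

Let $\Ls$ be a line bundle on $X$, and let $R = \Pb(\Ls \oplus \Oc)$. The projection $R \to X$ has the two sections $S_0 = \Pb(\Oc)$ and $S_\infty = \Pb(\Ls)$, on which $\Oc(-1)$ restricts to $\Oc$ and to $\Ls$ respectively.

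\begin{lem}\label{TwoSections}
We have $[S_0 \to R] \equiv [S_\infty \to R] \pmod{e(\Ls)}$ in $\Bb^*(R)$.
\end{lem}
\begin{proof}
The tautological sequence on $R$ is the Koszul sequence
\begin{equation}\label{Koszul}
0 \to \Oc(-1) \xrightarrow{(a,b)} \Ls \oplus \Oc \xrightarrow{(-b,a)} \Ls(1) \to 0,
\end{equation}
where $a$ is a section of $\Ls(1)$ and $b$ is a section of $\Oc(1)$. By Lemma \ref{Loci}(2), $V(a) = S_0$ and $V(b) = S_\infty$. Let $\Hs = \Oc_{\Pb^1}(1)$, let $y$ be a section of $\Hs$ cutting out $\infty$, and set
$$W := V(ay) \subset \Pb^1 \times R.$$
The fibre $W_0$ is $V(a) = S_0$.

To describe the fibre over $\infty$, tensor (\ref{Koszul}) with $\Hs$. The section $s = (0,y)$ of the middle term has image $ay$. By Lemma \ref{Loci}(1), over $W$ it lifts to a section $\sigma$ of $\Hs \otimes \Oc(-1)$, and $V(\sigma) \simeq V(s)$. The second component of the equation $(a,b)\sigma \simeq (0,y)$ says that $y \simeq b \sigma$ on $W$. Therefore
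$$W_\infty = D_1 + D_2, \qquad D_1 := V(b \vert_W), \qquad D_2 := V(\sigma).$$
Let $Z \hookrightarrow R$ be the vanishing locus of the zero section of $\Ls$, so that $[Z \to R] = e(\Ls)$. We can identify the terms of (\ref{DP}) as schemes over $R$.
\begin{enumerate}
\item $D_1$ is the vanishing locus of $ay$ on $\Pb^1 \times S_\infty$. As $a$ is invertible there, $D_1 \simeq S_\infty$. Moreover $\Oc(D_1) = \Oc(1)$.
\item $D_2 \simeq V(0,y) \simeq Z$.
\item $D_1 \times_W D_2$ is the vanishing locus of $b$ on $D_2$, which is $Z \times_R S_\infty$.
\end{enumerate}
The double point relation of $W$ is thus
\[
[S_0 \to R] = [S_\infty \to R] + e(\Ls) - e(\Ls) \, [\Pb_{S_\infty}(\Oc(1) \oplus \Oc) \to R]. \qedhere
\]
\end{proof}

\begin{prop}\label{TwistProp}
For every vector bundle $E$ and line bundle $\Ls$ on $X$, we have $e(E \otimes \Ls) \equiv e(E) \pmod{e(\Ls)}$ in $\Bb^*(X)$.
\end{prop}
\begin{proof}
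Multiply the congruence of Lemma \ref{TwoSections} by $e(E(-1))$ and push forward to $X$. By the projection formula the two sides become $e(E)$ and $e(E \otimes \Ls)$, and multiples of $e(\Ls)$ remain multiples of $e(\Ls)$.
\end{proof}

\begin{rem}\label{OtherPresentation}
Precobordism has a second presentation in \cite{AY}, by the homotopy fibre relation and an explicit relation of the form
$$e(\Ls_1 \otimes \Ls_2) = e(\Ls_1) + e(\Ls_2) + e(\Ls_1) e(\Ls_2) \gamma.$$
With that definition Lemma \ref{TwoSections} is immediate, because $[S_0 \to R] = e(\Ls(1))$ and $[S_\infty \to R] = e(\Oc(1))$. We make no further use of (\ref{DP}), so our proof does not depend on the equivalence of the two presentations.
\end{rem}

\subsection{Nilpotence and surjectivity}

For a section $s$ of a line bundle $\Ls$, let $X_s$ be the open set where $s$ is invertible. These open sets form a basis of the topology of $X$, since $X$ is quasi-projective. As for classical schemes, every section of a vector bundle $E$ over $X_s$ has the form $u/s^n$ with $u$ a global section of $E \otimes \Ls^{\otimes n}$ (see \cite[Section 2.1.1]{An2}).

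\begin{lem}\label{Nilp}
If $E$ has positive rank, then $e(E)$ is nilpotent.
\end{lem}
\begin{proof}
Cover $X$ by finitely many open sets $X_{s_i}$ on which $E$ is trivial, where $s_i$ is a section of a line bundle $\Ls_i$. Choose global sections $u_i$ of $E \otimes \Ls_i^{\otimes n_i}$, with $n_i \geq 0$, which vanish nowhere on $X_{s_i}$.

Suppose that $e(E)$ is not nilpotent, and let $\pf \subset \Bb^*(X)$ be a prime ideal not containing it. If $e(\Ls_i) \notin \pf$, set $F_i = \Ls_i$. Otherwise set $F_i = E \otimes \Ls_i^{\otimes n_i}$, and note that $e(F_i) \equiv e(E) \pmod{\pf}$ by $n_i$ applications of Proposition \ref{TwistProp}. In both cases $e(F_i) \notin \pf$, and $F_i$ has a section vanishing nowhere on $X_{s_i}$. But then $\bigoplus_i F_i$ has a nowhere vanishing section, so that $\prod_i e(F_i) = 0 \in \pf$. This is a contradiction.
\end{proof}

\begin{lem}\label{Tower}
If $q: X' \to X$ is a tower, then $q_!$ is surjective and $q^*$ is injective.
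\end{lem}
\begin{proof}
It is enough to treat a projective bundle $\pi: \Pb(E) \to X$. Let $i: \Pb(E) \hookrightarrow \Pb(E \oplus \Oc)$ be the linear embedding. By Lemma \ref{Loci}(2), on $\Pb(E \oplus \Oc)$ the class $e(E(1))$ is represented by the section $\Pb(\Oc) \simeq X$, and $e(\Oc(1)) = i_!(1)$. Proposition \ref{TwistProp} gives a class $\gamma$ with
$$e(E(1)) = e(E) + e(\Oc(1)) \gamma = e(E) + i_!(i^* \gamma).$$
Pushing forward to $X$, we get
$$1 = e(E) \, [\Pb(E \oplus \Oc) \to X] + \pi_!(i^* \gamma).$$
By Lemma \ref{Nilp}, $\pi_!(i^* \gamma)$ is a unit. The image of $\pi_!$ is an ideal, so $\pi_!$ is surjective. If $\pi_!(\eta) = 1$, then $\pi_!(\pi^*(\alpha) \eta) = \alpha$ for all $\alpha$, so $\pi^*$ is injective.
\end{proof}

\section{Projective bundle formula}\label{PBFSect}

Throughout this section $E$ is a vector bundle of rank $r \geq 1$ on $X$, $\pi: P = \Pb(E) \to X$ is its projective bundle, and $t = e(\Oc(1))$. Our goal is the following result.

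\begin{thm}\label{PBF}
The classes $1, t, \ldots, t^{r-1}$ form a basis of $\Bb^*(P)$ over $\Bb^*(X)$.
\end{thm}

We begin with the step that uses the diagonal.

\begin{lem}\label{Generation}
The $\Bb^*(X)$-module $\Bb^*(P)$ is generated by the powers of $t$.
\end{lem}
\begin{proof}
By Lemma \ref{Loci}(3) and Proposition \ref{TwistProp}, there is a class $\gamma$ on $P \times_X P$ with
$$\Delta_!(1) = e(p_1^* Q \otimes p_2^* \Oc(1)) = p_1^*(e(Q)) + p_2^*(t) \gamma.$$
Since $p_1 \circ \Delta$ and $p_2 \circ \Delta$ are the identity, every $\alpha \in \Bb^*(P)$ satisfies
\begin{align*}
\alpha &= p_{2!} \Delta_! \Delta^* p_1^* (\alpha) \\
&= p_{2!} \bigl( \Delta_!(1) \, p_1^*(\alpha) \bigr) && (\text{projection formula}) \\
&= \pi^* \pi_! \bigl( e(Q) \alpha \bigr) + t \, p_{2!} \bigl( \gamma \, p_1^*(\alpha) \bigr) && (\text{push-pull and projection formulas}).
\end{align*}
Thus $\Bb^*(P) = \pi^* \Bb^*(X) + t \, \Bb^*(P)$. Iterating this equality proves the claim, as $t$ is nilpotent by Lemma \ref{Nilp}.
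\end{proof}

\begin{lem}\label{SplitCase}
Suppose that $E$ is filtered by $\Ls_1, \ldots, \Ls_r$. Then
\begin{equation}\label{SplitRelation}
\prod_{i=1}^r \bigl( e(\Ls_i^\vee) - t \bigr) = 0 \in \Bb^*(P),
\end{equation}
and Theorem \ref{PBF} holds for $E$.
\end{lem}
\begin{proof}
Set $z_i = e(\Ls_i(1))$. The tautological section of $E(1)$ vanishes nowhere, and the induced section of $(E/\Ls_1)(1)$ cuts out $\Pb(\Ls_1) \simeq X$. By Lemma \ref{EulerBasics},
\begin{equation}\label{Products}
z_1 \cdots z_r = 0 \qquad \text{and} \qquad \pi_!(z_2 \cdots z_r) = 1.
\end{equation}
Apply Proposition \ref{TwistProp} to $\Ls_i^\vee$ twisted by $\Ls_i(1)$, and to $\Oc(1)$ twisted by $\Ls_i$. This gives
\begin{equation}\label{TwoCongruences}
t \equiv e(\Ls_i^\vee) \pmod{z_i} \qquad \text{and} \qquad z_i \equiv t \pmod{e(\Ls_i)}.
\end{equation}
By the first congruence, the product in (\ref{SplitRelation}) is a multiple of $z_1 \cdots z_r = 0$. Together with Lemma \ref{Generation}, this shows that $1, t, \ldots, t^{r-1}$ generate $\Bb^*(P)$.

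Let $I \subset \Bb^*(X)$ be the ideal generated by the nilpotent classes $e(\Ls_i)$. By (\ref{Products}), the second congruence and the projection formula,
$$\pi_!(t^{r-1}) \equiv 1 \pmod I \qquad \text{and} \qquad \pi_!(t^k) \equiv 0 \pmod I \quad \text{for } k \geq r.$$
So modulo $I$, the matrix $G = \bigl( \pi_!(t^{i+j}) \bigr)_{0 \leq i,j < r}$ has ones on the antidiagonal and zeros below it. Hence $\det G \equiv \pm 1 \pmod I$, and $G$ is invertible. Now suppose that $\sum_{j<r} \alpha_j t^j = 0$ with $\alpha_j \in \Bb^*(X)$. Multiplying by $t^i$ and applying $\pi_!$, we see that $G$ kills the vector $(\alpha_j)$. Therefore all $\alpha_j$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{PBF}]
Choose a tower $q: X' \to X$ such that $q^* E$ is filtered by line bundles. Let $P' = P \times_X X' = \Pb(q^*E)$, and note that $q': P' \to P$ is also a tower. By Lemma \ref{SplitCase}, the theorem holds for $P' \to X'$.

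If $\sum_{i<r} \alpha_i t^i = 0$ on $P$, then pulling back to $P'$ gives $q^*(\alpha_i) = 0$, so $\alpha_i = 0$ by Lemma \ref{Tower}. By the same lemma, every class on $P$ has the form
$$q'_! \Bigl( \sum_{i<r} \beta_i t^i \Bigr) = \sum_{i<r} q_!(\beta_i) t^i \qquad (\text{projection and push-pull formulas})$$
with $\beta_i \in \Bb^*(X')$. So $1, t, \ldots, t^{r-1}$ are independent and generate.
\end{proof}

\section{Applications}\label{AppSect}

We now derive the theorem of the introduction and the formal group law from Theorem \ref{PBF}.

\subsection{Chern classes}

\begin{defn}\label{ChernDef}
Let $E$ be a vector bundle of rank $r \geq 1$ on $X$. Its \emph{Chern classes} are $c_0(E) = 1$ and the classes $c_i(E) \in \Bb^i(X)$, $1 \leq i \leq r$, determined by
$$\sum_{i=0}^r (-1)^i c_{r-i}(E) \, e(\Oc(1))^i = 0 \in \Bb^*(\Pb(E^\vee)).$$
They exist and are unique by Theorem \ref{PBF}. The \emph{total Chern class} is $c(E) = \sum_i c_i(E)$, and we set $c(0) = 1$.
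\end{defn}

\begin{thm}\label{ChernThm}
The Chern classes have the following properties, and they are characterized by the first two.
\begin{enumerate}
\item \emph{Naturality:} $f^* c_i(E) = c_i(f^* E)$ for every morphism $f$.
\item \emph{Splitting principle:} if $E$ is filtered by $\Ls_1, \ldots, \Ls_r$, then $c_i(E)$ is the elementary symmetric polynomial $s_i(e(\Ls_1), \ldots, e(\Ls_r))$.
\item \emph{Normalization:} $c_r(E) = e(E)$.
\item \emph{Nilpotence:} $c_i(E)$ is nilpotent for $i \geq 1$.
\item \emph{Whitney sum formula:} $c(E) = c(E') c(E'')$ for every exact sequence $0 \to E' \to E \to E'' \to 0$.
\item On $\Pb(E)$ we have $\sum_{i=0}^r (-1)^i c_{r-i}(E) \, e(\Oc(-1))^i = 0$.
\item Sending $t$ to $e(\Oc(1))$ gives an isomorphism of rings
$$\Bb^*(X)[t] \Big/ \Bigl( \sum_{i=0}^r (-1)^i c_{r-i}(E^\vee) t^i \Bigr) \cong \Bb^*(\Pb(E)).$$
\end{enumerate}
\end{thm}
\begin{proof}
Claim 1 follows from the uniqueness in Definition \ref{ChernDef}. So does claim 2, by (\ref{SplitRelation}) applied to $E^\vee$.

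By claim 1 and Lemma \ref{Tower}, the characterization and claims 3--6 can be checked after pulling back along a tower. We may therefore assume that the bundles involved are filtered by line bundles. Then claim 2 determines the Chern classes, and claims 3, 4 and 5 follow from it using Lemmas \ref{EulerBasics} and \ref{Nilp}. For claim 6, take a tower over $\Pb(E)$ on which $Q$ is filtered by line bundles. Then $E$ is filtered by $\Ls_1 = \Oc(-1), \Ls_2, \ldots, \Ls_r$, and the sum becomes $\prod_j \bigl( e(\Ls_j) - e(\Oc(-1)) \bigr) = 0$.

Finally, the map in claim 7 is well defined by Definition \ref{ChernDef}, and it takes a basis to a basis by Theorem \ref{PBF}.
\end{proof}

\begin{rem}
The classes of \cite[Section 4.1]{An1} are defined as
$$q_!\bigl( s_i(e(\Ls_1), \ldots, e(\Ls_r)) \, \eta \bigr)$$
for a particular morphism $q$ such that $q^*E$ is filtered by the $\Ls_j$, and a class $\eta$ with $q_!(\eta) = 1$. By claims 1 and 2 this is $q_!(q^*(c_i(E)) \eta) = c_i(E)$, so the two constructions agree.
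\end{rem}

\subsection{Bivariant projective bundle formula}\label{BivSect}

Fix a morphism $X \to Y$. For an $X$-scheme $Z$, the bivariant group $\Bb^*(Z \to Y)$ is a module over $\Bb^*(Z)$. A projective quasi-smooth $X$-morphism $f$ induces a pushforward $f_*$ and a Gysin pullback $f^! = \theta(f) \bullet (-)$ on these groups, where $\theta$ is the orientation. Both are functorial, and
\begin{align*}
f_*(f^*(\alpha) \bullet \mu) &= \alpha \bullet f_*(\mu), & f^!(\alpha \bullet \mu) &= f^*(\alpha) \bullet f^!(\mu), \\
f_*(\alpha \bullet f^!(\mu)) &= f_!(\alpha) \bullet \mu, & p_{2*} p_1^! &= \pi^! \pi_*,
\end{align*}
where $\pi: P = \Pb(E) \to X$, $p_1$ and $p_2$ are as before. These identities are instances of the axioms of a commutative bivariant theory whose orientation is stable under pullbacks (see \cite[Chapter 2]{An3}), and they hold already for cycles.

\begin{thm}\label{BivariantPBF}
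The map
$$\Bb^*(P) \otimes_{\Bb^*(X)} \Bb^*(X \to Y) \to \Bb^*(P \to Y), \qquad \alpha \otimes \beta \mapsto \alpha \bullet \theta(\pi) \bullet \beta,$$
is an isomorphism of $\Bb^*(P)$-modules.
\end{thm}
\begin{proof}
The map is well defined and linear by the identities above. By Theorem \ref{PBF}, we must show that every $\mu \in \Bb^*(P \to Y)$ is uniquely of the form $\sum_{i<r} t^i \bullet \pi^!(\beta_i)$. Applying Theorem \ref{PBF} to the projective bundle $p_1$, we can write
$$\Delta_!(1) = \sum_{i<r} p_2^*(t^i) \, p_1^*(\xi_i)$$
with $\xi_i \in \Bb^*(P)$. Then
$$\mu = p_{2*} \Delta_* \Delta^! p_1^! (\mu) = p_{2*} \bigl( \Delta_!(1) \bullet p_1^!(\mu) \bigr) = \sum_{i<r} t^i \bullet \pi^! \pi_* (\xi_i \bullet \mu),$$
which proves existence. The same computation in the ring $\Bb^*(P)$ gives $t^j = \sum_{i<r} t^i \, \pi^* \pi_!(\xi_i t^j)$, so $\pi_!(\xi_i t^j) = \delta_{ij}$ for $i, j < r$. Hence $\mu = \sum_{j<r} t^j \bullet \pi^!(\beta_j)$ forces $\beta_i = \pi_*(\xi_i \bullet \mu)$, which proves uniqueness.
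\end{proof}

\subsection{Formal group law}

Write $pt = \mathrm{Spec}(A)$. As $e(\Oc) = 0$, Lemma \ref{SplitCase} shows that
$$\Bb^*(\Pb^{n-1} \times \Pb^{n-1}) = \Bb^*(pt)[x,y]/(x^n, y^n),$$
where $x = e(\Oc(1,0))$ and $y = e(\Oc(0,1))$. The classes $e(\Oc(1,1))$ are compatible as $n$ grows, so they define a power series $F(x,y) = \sum_{i,j} a_{ij} x^i y^j$ over $\Bb^*(pt)$.

\begin{thm}[cf. {\cite[Section 3.1]{An1}}]\label{FGL}
The series $F$ is a formal group law, and
$$e(\Ls_1 \otimes \Ls_2) = F\bigl( e(\Ls_1), e(\Ls_2) \bigr)$$
for all line bundles $\Ls_1$ and $\Ls_2$ on any $X$.
\end{thm}
\begin{proof}
Choose $n \geq 1$ with $e(\Ls_1)^n = e(\Ls_2)^n = 0$, and consider
$$T := \Pb(\Ls_1^\vee \oplus \Oc^{\oplus n}) \times_X \Pb(\Ls_2^\vee \oplus \Oc^{\oplus n}).$$
By Theorem \ref{PBF}, on $T$ we have
$$e(\Oc(1,1)) = \sum_{0 \leq i,j \leq n} b_{ij} \, e(\Oc(1,0))^i \, e(\Oc(0,1))^j$$
with $b_{ij} \in \Bb^*(X)$. Restricting to $\Pb^{n-1} \times \Pb^{n-1} \times X \subset T$ shows that $b_{ij} = a_{ij}$ for $i, j < n$. Restricting to $\Pb(\Ls_1^\vee) \times_X \Pb(\Ls_2^\vee) \simeq X$ then gives the desired formula, because the terms with $i = n$ or $j = n$ vanish there. The axioms of a formal group law follow by applying this formula on $(\Pb^{n-1})^3$ for all $n$, since the tensor product is unital, commutative and associative.
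\end{proof}

\begin{rem}
Quasi-projectivity was used only in Lemma \ref{Nilp}, to know that the open sets $X_s$ form a basis of the topology. The proofs therefore apply, ignoring gradings, to any theory with the properties of Section \ref{PrecobSect} on Noetherian derived schemes having an ample family of line bundles. In \cite{An2}, nilpotence of Euler classes in that generality is obtained by passing to a modified theory. The proof of Lemma \ref{Nilp} needs no such modification.
\end{rem}

\end{document}
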